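# Phantom Crossing in Freezing Gravity: an Infrared No-Go Theorem and a Uniformly Stable Completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freezing Gravity was proposed as a model of dark energy (DE) that follows any expansion history with stable perturbations, and whose scalar mode was conjectured to freeze harmlessly on large scales. We determine its infrared behavior. In the presence of matter, the scalar has a squared frequency proportional to $(\rho_{\rm m}+p_{\rm m})(\rho_{\rm de}+p_{\rm de})/k^2$. We prove that every ghost-free phantom phase therefore amplifies long waves by a factor $e^{{\rm const}/k}$, and that higher spatial derivatives in the potential cannot remove the instability. We also settle the freezing conjecture: the vacuum scalar vertices do vanish in the infrared at every order, but this does not prevent strong coupling. We then add one operator that leaves the prescribed background unchanged. The resulting model is ghost-free and has luminal gravitational waves. Its linear perturbations grow at most at a fixed multiple of the Hubble rate, with any number of fluids, uniformly in the wavenumber and in two couplings that can be arbitrarily small.

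## 1 Introduction

Baryon acoustic oscillation data, combined with the microwave background and supernovae, favor a DE equation of state that crosses $w_{\rm de}=-1$ [3]. A $k$-essence field cannot do this stably [4]. Known alternatives include kinetic braiding [5], the ghost condensate [6–8], and theories with no propagating scalar, such as the cuscuton and its relatives [9,10].

Yao, Ye and Silvestri [1] proposed Freezing Gravity (FG), in which two functions of time fix the background and three further coefficients control the perturbations. They derived stability conditions in vacuum. The scalar kinetic term vanishes as $k\to0$, and they conjectured that this persists at all orders and avoids strong coupling. Yao [2] added a perfect fluid, obtained ghost conditions at finite $k$ and gradient conditions from the short-wavelength limit, and concluded that stable phantom crossing survives. The nonlinear question was left open in both papers.

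Here we show that FG cannot sustain a stable phantom phase in the presence of matter (Theorem 1). The growth rate diverges as $k\to0$. It vanishes in vacuum and is invisible at large $k$, so the tests of [1,2] do not detect it. It is also more severe than the infrared tachyons of other Lorentz-violating phantom models [11], whose rates are bounded. We then answer the nonlinear question, and construct a completion with a stability bound valid at all scales (Theorem 2).

The operator that we add is that of the ghost condensate. The range of its coefficient was identified from dispersion relations by Creminelli, Luty, Nicolis and Senatore [7], and applied to phantom crossing in [8]. What is new in Theorem 2 is a uniform estimate for the full time-dependent system of gravity and matter.

Section 2 sets up the equations. Section 3 derives the obstructions and the completed model, whose stability is established in Section 4. Section 5 concludes, and the appendices contain the two longer proofs.

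## 2 The framework

### 2.1 Action and background

We set $M_{\rm Pl}^2/2=1$ and consider the spatially covariant [12] action

$$
S=\int dt\,d^3x\,N\sqrt h\Big[\sigma_1A_{ij}A^{ij}-\tfrac23K^2+4\mathcal FK-6\mathcal G^2+\mathcal V\Big]+S_{\rm m}. \tag{2.1}
$$

Here $A_{ij}$ is the traceless part of the extrinsic curvature, $\sigma_1(t,N)>0$, and $\mathcal F,\mathcal G$ depend only on $t$. The potential $\mathcal V$ is any smooth local scalar built from $t$, $N$, $h_{ij}$, $R_{ij}$ and finitely many spatial derivatives $\nabla_i$. FG is the case

$$
\mathcal V=\rho_1(t,N)R+\rho_2(t,N)\,a_ia^i,\qquad a_i=\nabla_i\ln N. \tag{2.2}
$$

Matter consists of minimally coupled barotropic fluids with sound speeds $c_I$, dust included. We write $W_I=\rho_I+p_I\geq 0$ and $W=\sum_IW_I$.

Let $S_{\mathcal V}$ be the potential part of the action and $\partial_\perp=N^{-1}(\partial_t-N^i\partial_i)$. Varying the lapse, the shift and the conformal factor $h_{ij}\to e^{2\zeta}h_{ij}$ gives

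$$
\begin{aligned}
&\tfrac23K^2-6\mathcal G^2+N^2\partial_N(\sigma_1/N)A_{ij}A^{ij}+\frac1{\sqrt h}\frac{\delta S_{\mathcal V}}{\delta N}=T_{\perp\perp},\\
&2\nabla_j(\sigma_1A^j{}_i)-\tfrac43\nabla_iK=-NT^0{}_i,\\
&4\partial_\perp K+2K^2-18\mathcal G^2-\frac{12\dot{\mathcal F}}N+3\sigma_1A_{ij}A^{ij}+\frac1{N\sqrt h}\frac{\delta S_{\mathcal V}}{\delta\zeta}=-h_{\mu\nu}T^{\mu\nu}.
\end{aligned}\tag{2.3}
$$

Take a spatially flat background with $H>0$, and label time so that $\bar N=1$. On flat slices with homogeneous lapse, $\mathcal V$ reduces to a function $\mathcal V_0(t,N)$. The terms of $N\mathcal V_0$ that are constant or linear in $N$ can be absorbed into $\mathcal F$ and $\mathcal G^2$, so we may assume

$$
N\mathcal V_0=\mu(t)(N-1)^2+O\big((N-1)^3\big). \tag{2.4}
$$

FG has $\mu=0$. For any $\mu$, the background obeys

$$
6H^2=6\mathcal G^2+\rho_{\rm m},\qquad \dot H=\dot{\mathcal F}-\tfrac14W. \tag{2.5}
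$$

Thus $\rho_{\rm de}=6\mathcal G^2$ and

$$
W_{\rm de}\equiv\rho_{\rm de}+p_{\rm de}=-4\dot{\mathcal F}=-4\dot H-W .
$$

A phantom phase is an interval on which $W_{\rm de}<0$.

### 2.2 Equations for linear perturbations

We write

$$
N=1+n,\qquad N_i=\partial_iB,\qquad h_{ij}=a^2e^{2\zeta}\delta_{ij},\qquad \delta\rho_I=W_I\delta_I,\qquad u_{Ii}=\partial_iv_I .
$$

With $q=k/a$, the perturbation of $K$ is $\kappa=3\dot\zeta-3Hn+q^2B$. We also define $J=\sum_IW_Iv_I$, $\sigma=\sigma_1(t,1)$ and $\alpha_{\rm L}=1/\sigma-1$.

The quadratic part of $S_{\mathcal V}$ has the form $\int a^3(Dn^2+2En\zeta+U\zeta^2)$, where $D,E,U$ are polynomials in $q^2$. By (2.4), at $q=0$ we have $D=\mu$ and $E=U=0$. For FG,

$$
D=\rho_2q^2,\qquad E=2(\rho_1+\partial_N\rho_1)q^2,\qquad U=2\rho_1q^2 .
$$

The shift equation gives $\sigma q^2B=\kappa-\frac34J$. After eliminating $B$, the definition of $\kappa$, the trace equation and the fluid equations become

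$$
\begin{aligned}
\dot\zeta&=Hn-\tfrac13\alpha_{\rm L}\kappa+\frac J{4\sigma},\\
\dot\kappa&=-3H\kappa-\big(\tfrac34W+\tfrac12E\big)n-\tfrac12U\zeta-\tfrac34\sum_IW_Ic_I^2\delta_I,\\
\dot\delta_I&=-\kappa-3Hn+q^2v_I,\\
\dot v_I&=3Hc_I^2v_I-n-c_I^2\delta_I .
\end{aligned}\tag{2.6}
$$

The lapse equation closes the system:

$$
2Dn=C,\qquad C\equiv-4H\kappa-2E\zeta+\sum_IW_I\delta_I . \tag{2.7}
$$

The remaining scalar equation follows from spatial covariance. For FG with one fluid, these relations reproduce eqs. (3.8)–(3.10) of [2].

Now differentiate $C$, using (2.6) and $\dot W_I=-3H(1+c_I^2)W_I$. All terms containing $n$ cancel, and we obtain

$$
\dot C+3HC=\big(W_{\rm de}+\tfrac23\alpha_{\rm L}E\big)\kappa+\Big(q^2-\frac E{2\sigma}\Big)J+2\big(HU-3HE-\dot E\big)\zeta . \tag{2.8}
$$

Up to terms linear in the coordinates, the momenta conjugate to $\zeta$ and $v_I$ are $-4a^3\kappa$ and $-a^3W_I\delta_I$. The equations for $\dot\zeta$ and $\dot v_I$ then show that the part of the Hamiltonian quadratic in momenta is $a^3\mathcal K$, with

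$$
\mathcal K=\tfrac23\alpha_{\rm L}\kappa^2+\tfrac12\sum_IW_Ic_I^2\delta_I^2+\frac{\big(4H\kappa-\sum_IW_I\delta_I\big)^2}{4D}. \tag{2.9}
$$

When $\mu=0$, the last term dominates at small $k$, so the absence of ghosts requires $D>0$ there. For FG this is the condition $\rho_2>0$ found in [1,2].

## 3 The Model

### 3.1 Obstruction to phantom crossing

Suppose that $\mu=0$. At small $k$, eqs. (2.6)–(2.8) suggest

$$
\dot C\simeq W_{\rm de}\kappa,\qquad \dot\kappa\simeq-\frac{3W}{8D}\,C .
$$

This is an oscillator with squared frequency $3WW_{\rm de}/(8D)$, which diverges as $k\to0$ and has the sign of $W_{\rm de}$. Appendix A proves the corresponding statement for the full system. Let $z=(\zeta,\kappa,\delta_I,v_I)$, and let $\mathcal N_k$ be the norm of the linear map $z(t_0)\mapsto z(t_1)$.

**Theorem 1.** *Suppose that on $[t_0,t_1]$ we have $W>0$ and $D=d(t)q^{2j}+O(q^{2j+2})$, with $j\geq1$ and $d>0$. If $W_{\rm de}<0$ on this interval, then*

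$$
\lim_{k\to0}k^j\ln\mathcal N_k=\int_{t_0}^{t_1}a^j\sqrt{\frac{3W|W_{\rm de}|}{8d}}\;dt>0 . \tag{3.1}
$$

*The comoving curvature perturbation $\mathcal R_I=\zeta+Hv_I$ of every fluid is amplified with the same exponent. If instead $W_{\rm de}>0$, then $\mathcal N_k=O(k^{-j})$.*

The variable $\mathcal R_I$ is gauge invariant and involves only the metric and the fluid, so the growth is not an artifact of the preferred foliation. Since $\mathcal N_k$ exceeds every power of $1/k$, the linear evolution on $\mathbb R^3$ is unbounded between any two Sobolev spaces, even with power weights at $k=0$.

For FG, $j=1$ and $d=\rho_2$, and the exponent does not depend on $\sigma_1$ or $\rho_1$. With dust, the leading growth rate is

$$
\frac\Gamma H=\sqrt{\frac{27\,\Omega_{\rm m}\Omega_{\rm de}|1+w_{\rm de}|}{2\rho_2}}\;\frac{aH}k . \tag{3.2}
$$

For $\Omega_{\rm m}=\Omega_{\rm de}=1/2$, $w_{\rm de}=-1.1$ and $\rho_2=10^{-4}$, the size used for the spectra in [1], the prefactor is about 58.

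The theorem covers all potentials with $\mu=0$. Indeed, unless $D\equiv0$ throughout the phantom phase, there is a subinterval on which the lowest coefficient of $D$ has a fixed sign. A negative sign gives a ghost, and a positive sign gives (3.1). If $D\equiv0$, the lapse is a Lagrange multiplier at linear order, as in the cuscuton. Thus **within the class (2.1), a propagating scalar and a stable phantom phase with matter require $\mu\neq0$.**

### 3.2 Freezing beyond linear order

**Vanishing of the vertices.** In vacuum, (2.5) lets us take $\mathcal F=\mathcal G=H(t)$, since a constant in $\mathcal F$ multiplies a total derivative. The FG Lagrangian is then

$$
N\sqrt h\Big[\sigma_1A_{ij}A^{ij}-\tfrac23(K-3H)^2+\rho_1R+\rho_2a_ia^i\Big]. \tag{3.3}
$$

Take $h_{ij}=a^2e^{2\zeta}\delta_{ij}$ with $\zeta$ arbitrary, and count $\partial_iN^j$ as of order zero in gradients. The first two terms are of order zero and the last two are of order two.

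The first two terms are squares, and both vanish at $N^i=0$, $N=1+\dot\zeta/H$. This point is therefore stationary. On the background, their Hessian with respect to lapse and shift is invertible for $k\neq0$. The stationary point is thus unique as a power series in $\zeta$, for momenta with no vanishing partial sum. The potential displaces it by $O(\partial^2)$, which changes the action only at $O(\partial^4)$. Hence, to all orders in $\zeta$,

$$
S_{\rm eff}=\int dt\,d^3x\;ae^\zeta N\Big[\rho_2(\partial\ln N)^2-\rho_1\big(4\partial^2\zeta+2(\partial\zeta)^2\big)\Big]_{N=1+\dot\zeta/H}+O(\partial^4). \tag{3.4}
$$

Every vertex vanishes at least as $k^2$ when all momenta are scaled to zero. This proves the all-orders statement conjectured in [1].

The mode is nevertheless not frozen. The kinetic and non-kinetic terms of (3.4) vanish at the same rate, so the common factor drops out of the field equation, which stays second order in time. The same mechanism operates in khronon inflation [13].

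**The degeneracy with matter.** The strict long-wavelength limit discards (2.2). Apart from the momentum constraint, the exact Hamiltonian density is then

$$
\frac N{\sigma_1(t,N)}\frac{\tilde\pi_{ij}\tilde\pi^{ij}}{\sqrt h}+N\sqrt h\Big[6\mathcal G^2-\tfrac23K^2+T_{\perp\perp}\Big],\qquad K=3\mathcal F-\frac{\pi^i{}_i}{2\sqrt h},
$$

where $\tilde\pi^{ij}$ is the traceless momentum. The lapse equation is independent of $N$, and so constrains the canonical variables, for all values of $\tilde\pi^{ij}$ if and only if $\partial_N^2(N/\sigma_1)=0$. In that case the degeneracy found in [2] persists nonlinearly. Otherwise shear lifts it. Theorem 1 applies in both cases.

**Strong coupling.** In vacuum, FG has the homogeneous solutions $H=\mathcal G(t)$ with an arbitrary lapse $\bar N(t)$. When $\dot{\mathcal G}\neq0$ this is not a gauge freedom, because the proper-time derivative of $H$ is $\dot{\mathcal G}/\bar N$. The degeneracy obstructs perturbation theory, as we now show.

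Let $\sigma_1>0$, $\rho_1>0$ and $\rho_2$ be constant, let $\mathcal F=\mathcal G$ with $\dot{\mathcal G}\neq0$, and let the slices be tori of any size. A reparametrization $t\to t+\xi(t)$ of the fields changes the action only through $\mathcal G(t)$. Every solution therefore satisfies

$$
\int d^3x\,N\sqrt h\,(K-3\mathcal G)=0 .
$$

The variation $N\to(1+\xi(t))N$ gives a second identity. Using $\frac23K^2-6\mathcal G^2=\frac23(K-3\mathcal G)^2+4\mathcal G(K-3\mathcal G)$ and the first identity, it becomes

$$
\int d^3x\,N\sqrt h\Big[\sigma_1A_{ij}A^{ij}-\tfrac23(K-3\mathcal G)^2-\rho_1R-\rho_2a_ia^i\Big]=0 . \tag{3.5}
$$

Consider a smooth family of solutions whose first-order perturbation is a transverse traceless wave $\epsilon\gamma_{ij}$. Then $K-3\mathcal G$, $a_i$, $R$ and $N-1$ are $O(\epsilon^2)$. The second-order metric enters (3.5) only through a total derivative, so the $\epsilon^2$ term reads

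$$
\frac{a^3}4\int d^3x\Big[\sigma_1\dot\gamma_{ij}^2+\frac{\rho_1}{a^2}(\partial_l\gamma_{ij})^2\Big]=0 .
$$

This forces the wave to vanish. **No pure gravitational wave of the linear theory extends to second order, however small its amplitude.** The vanishing of the vertices therefore does not guarantee a valid perturbation theory.

This is a linearization instability in the sense of [14]. A related global constraint is known in Hořava gravity [15].

### 3.3 The completed action

Theorem 1 requires a nonzero $\mu$. We keep the remaining coefficients constant and take

$$
S=\int dt\,d^3x\,N\sqrt h\Big[(1-\lambda)\big(A_{ij}A^{ij}+R\big)+\rho_2a_ia^i-\tfrac23K^2+4\mathcal FK-6\mathcal G^2+\mu(t)\frac{(N-1)^2}N\Big]+S_{\rm m}, \tag{3.6}
$$

with

$$
0<\lambda\leq\tfrac12,\qquad 0\leq\rho_2\leq\sigma=1-\lambda,\qquad \mu>0 .
$$

The new term and its first variation vanish at $N=1$. Any prescribed history is therefore an exact solution once $\mathcal F$ and $\mathcal G^2$ are read off from (2.5), and on it

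$$
w_{\rm de}=-1-\frac{2\dot{\mathcal F}}{3\mathcal G^2}.
$$

The lapse equation now determines $n$ also at $k=0$, which removes the degeneracy behind both obstructions. Tensor modes obey the same equation as in general relativity, and the beyond-Horndeski parameter $\alpha_{\rm H}$ vanishes.

## 4 Stability of linear perturbations

### 4.1 Reduced equations

For (3.6) we have $D=\mu+\rho_2q^2$, $E=U=2\sigma q^2$ and $\alpha_{\rm L}=\lambda/\sigma>0$. By (2.9), there is no ghost at any $k$.

The $J$ and $\zeta$ terms of (2.8) vanish. We eliminate $q^2\zeta$ from $\dot\kappa$ with (2.7) and introduce $\theta_I=q^2v_I-\kappa/\sigma$. The result is

$$
\begin{aligned}
\dot C&=-3HC+P\kappa,\\
\dot\kappa&=-2H\kappa-gC-\Sigma,\\
\dot\delta_I&=\theta_I+\alpha_{\rm L}\kappa-3Hn,\\
\dot\theta_I&=(3c_I^2-2)H\theta_I-c_I^2q^2\delta_I+\sigma^{-1}\big(3Hc_I^2\kappa+\tfrac34Wn-\tfrac14C+\Sigma\big),
\end{aligned}\tag{4.1}
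$$

where

$$
P=W_{\rm de}+\tfrac43\lambda q^2,\qquad g=\frac{(2\sigma-\rho_2)q^2+\frac32W-\mu}{4D},\qquad \Sigma=\tfrac14\sum_IW_I(1+3c_I^2)\delta_I .
$$

For $\rho_2>0$, the scalar sound speed at large $k$ is

$$
c_s^2=\frac{\lambda(2\sigma-\rho_2)}{3\rho_2}>0 .
$$

The choice $\rho_2=2\sigma\lambda/(3+\lambda)$ makes it luminal.

### 4.2 Stability criteria

Matter itself is Jeans unstable, so the appropriate requirement is that no mode grow faster than a fixed multiple of $H$. Assume $0\leq c_I\leq1$ and, for some constant $L\geq1$,

$$
|\dot H|\leq LH^2,\qquad W\leq LH^2,\qquad |\dot c_I|\leq LHc_I . \tag{4.2}
$$

With $m=\sqrt{\lambda\mu}$, we impose

$$
\frac{|W_{\rm de}|}{LH}\leq m\leq LH,\qquad H^2\leq L\mu,\qquad |\dot\mu|\leq LH\mu . \tag{4.3}
$$

The first condition is the window of [7]. For every history obeying (4.2), the choice $\mu=H^2/\lambda$ satisfies (4.3) with $L$ replaced by $5L$.

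The functions $P$ and $g$ can change sign, so we compare them with positive ones. Define

$$
\ell=q^2+\mu,\quad P_0=\tfrac43\lambda\ell,\quad g_0=\frac{(2\sigma-\rho_2)\ell}{4D},\quad \omega^2=P_0g_0,\quad \Theta^2=H^2+\omega^2 .
$$

We measure the perturbation by the Euclidean norm of

$$
Y=\Big(Y_1,\;Y_2,\;\zeta,\;\delta_I,\;Hv_I,\;\frac{c_Iq\delta_I}H,\;\frac{\theta_I}H\Big),\qquad
Y_1=\frac{\Theta g_0C}{H^2\omega}+\frac{\omega\Sigma}{H^2\Theta},\quad Y_2=\frac{\Theta\kappa}{H^2}. \tag{4.4}
$$

This norm controls $\zeta$, $n$, $\kappa/H$, $\delta_I$ and $Hv_I$, and it is regular at $k=0$.

**Theorem 2.** *Under (4.2) and (4.3), every linear scalar perturbation of (3.6) satisfies*

$$
|Y(t)|\leq\Big(\frac{a(t)}{a(t_0)}\Big)^{\nu}|Y(t_0)|,\qquad t\geq t_0 . \tag{4.5}
$$

*The exponent $\nu$ depends only on $L$ and the number of fluids. It is independent of $k$, $\lambda$, $\rho_2$, the length of the time interval and the number of phantom crossings.*

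The proof is in Appendix B. We have not optimized $\nu$, but the size of the rates can be indicated. Minimizing over $q$ in the limit $\lambda,\rho_2\to0$ at fixed $m$ gives

$$
Pg\geq-\frac{(3W_{\rm de}+2m^2)^2}{96m^2}.
$$

For $m=H$ and the example below (3.2), the largest instantaneous rate $\sqrt{-Pg}$ of the DE oscillator is about $0.11H$, before friction. In FG the rate is $58H\,(aH/k)$ at small $k$.

## 5 Conclusions

Freezing Gravity coupled to matter has no stable phantom phase with a propagating scalar. If the scalar is not a ghost, its long-wavelength growth rate diverges as $1/k$, with the coefficient given in (3.1). The conclusion extends to every spatial potential with $\mu=0$, so background and perturbations cannot be separated in the way proposed in [1,2].

The conjectured vanishing of the vacuum vertices holds at all orders, with the closed form (3.4). It neither removes the scalar nor ensures that linear solutions extend to exact ones.

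The completed action (3.6) keeps the direct prescription of $w_{\rm de}$ through $\mathcal F$ and $\mathcal G$. It realizes every history obeying (4.2) with no ghost, luminal gravitational waves and the uniform bound (4.5).

The completion has a price: the scalar also has a homogeneous mode. The prescribed equation of state is exact on the solution $\bar N=1$, and linear departures from that solution obey (4.5). Theorem 2 is a linear result. We have not studied the nonlinear stability of (3.6), its quantum cutoff or its fit to data.

## Appendix A: Growth of long-wavelength modes

All estimates here are uniform on $[t_0,t_1]$ as $k\to0$. Write (2.6) and (2.7) as

$$
\dot z=Mz+ne,\qquad 2Dn=C=b\cdot z,\qquad e=\big(H,\,-\tfrac34W-\tfrac12E,\,-3H,\,-1\big).
$$

The entries of $M$, $e$ and $b$ are polynomials in $k^2$ with smooth coefficients. Equation (2.8) has the form $\dot C=b_1\cdot z$, with $b_1$ of the same type. Since $b\cdot e=0$,

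$$
\Delta\equiv b_1\cdot e=-\tfrac34WW_{\rm de}+O(k^2).
$$

**Normal form.** Let $W_{\rm de}<0$, so that $\Delta>0$ for small $k$. Define

$$
\Gamma=\sqrt{\frac\Delta{2D}},\qquad \pi=\frac{b_1\cdot z}\Delta,\qquad u=\frac C{2D\Gamma}=\frac n\Gamma,\qquad \tilde z=z-\pi e .
$$

Both $\Gamma k^j$ and $D\Gamma/k^j$ are bounded above and below, and $\partial_t\ln(D\Gamma)=O(1)$. Differentiation gives

$$
\dot\pi=\Gamma u+O(|z|),\qquad \dot u=\Gamma\pi+O(|u|),\qquad \dot{\tilde z}=O(|z|).
$$

In the last equation, the term $ne$ cancels against the leading part of $\dot\pi e$. Set $y_\pm=\pi\pm u$ and $X=(y_+,y_-,\tilde z)$. Since $|z|=O(|X|)$,

$$
\dot y_\pm=\pm\Gamma y_\pm+O(|X|),\qquad \dot{\tilde z}=O(|X|). \tag{A.1}
$$

**Upper bound.** Initially $|X|=O(k^{-j})|z|$. Grönwall's inequality applied to (A.1) gives $\mathcal N_k\leq O(k^{-j})\exp\int\Gamma\,dt$.

**Lower bound.** The system is real, so we may use real solutions. Let $r=(y_-^2+|\tilde z|^2)^{1/2}$. While $y_+>0$, there is a constant $K_0$, independent of $k$, such that

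$$
\dot y_+\geq\Gamma y_+-K_0(y_++r),\qquad \dot r\leq K_0(y_++r).
$$

Fix $0<\eta<1$. On the boundary of the cone $r\leq\eta y_+$,

$$
\frac d{dt}(\eta y_+-r)\geq\big[\eta\Gamma-K_0(1+\eta)^2\big]y_+>0
$$

for small $k$. The cone is therefore invariant.

Choose $z(t_0)=e+2D\Gamma f$, where $f$ has the single nonzero component $\kappa=-1/(4H)$, so that $b\cdot f=1$. These data are bounded and have $u=1$, $\pi=1+O(k^j)$ and $\tilde z=O(k^j)$. They lie in the cone, and hence

$$
y_+(t)\geq\exp\Big(\int_{t_0}^t\Gamma\,dt'-O(1)\Big).
$$

Inside the cone $\pi\geq\frac12(1-\eta)y_+$, while $|\pi|=O(|z|)$. Together with the upper bound, this gives

$$
\ln\mathcal N_k=\int_{t_0}^{t_1}\Gamma\,dt+O(|\ln k|),
$$

which proves (3.1).

**Curvature perturbation.** From (2.6),

$$
\dot{\mathcal R}_I=-\tfrac13\alpha_{\rm L}\kappa+\frac J{4\sigma}+(\dot H+3H^2c_I^2)v_I-Hc_I^2\delta_I .
$$

Substituting $z=\pi e+\tilde z$ gives, inside the cone,

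$$
\dot{\mathcal R}_I=\big[\tfrac14W_{\rm de}+O(k^2)+O(\eta)\big]\pi .
$$

For small $\eta$ and $k$, this has a fixed sign and a magnitude comparable to $y_+$. Integrating over the last interval of length $k^j$ shows that $\mathcal R_I(t_1)$ has the exponent (3.1).

**Non-phantom case.** If $W_{\rm de}>0$, set $\Gamma=\sqrt{-\Delta/(2D)}$. The leading terms are now $\dot\pi=\Gamma u$ and $\dot u=-\Gamma\pi$, and they cancel in $\partial_t(\pi^2+u^2)$. Thus $|X|$ grows by at most a bounded factor, and $\mathcal N_k=O(k^{-j})$. ∎

## Appendix B: Energy estimate

Here $\lesssim$ and $O(\cdot)$ involve constants that depend only on $L$ and the number of fluids.

**Coefficients.** We have $\frac12\leq2\sigma-\rho_2\leq2$ and $\mu\leq D\leq\ell$. Hence $g_0$ is comparable to $\ell/D$, and $g_0\geq\frac18$. It follows that

$$
\frac{g_0}\omega\lesssim\frac1m,\qquad \omega\lesssim\frac{m\ell}\mu,\qquad \lambda q\lesssim\omega . \tag{B.1}
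$$

By (4.2) and (4.3), $W\lesssim\mu$ and $q^2+H^2\lesssim\ell$. Also

$$
|P-P_0|=\big|W_{\rm de}-\tfrac43m^2\big|\lesssim mH,\qquad
|g-g_0|=\frac{\big|\frac32W-(1+2\sigma-\rho_2)\mu\big|}{4D}\lesssim\frac{g_0\mu}\ell . \tag{B.2}
$$

The logarithmic time derivatives of $H,\ell,D,g_0,\omega$ and $\Theta$ are all $O(H)$.

**Fields.** By definition, $|\Sigma|\lesssim H^2|Y|$ and $\Theta|\kappa|\leq H^2|Y|$. Solving (4.4) for $C$ gives

$$
g_0C=\frac{H^2\omega}\Theta Y_1-\frac{\omega^2}{\Theta^2}\Sigma .
$$

So $g_0|C|\lesssim H^2|Y|$, and $|n|=|C|/(2D)\lesssim H^2|Y|/\ell$. Therefore

$$
|C|\lesssim H^2|Y|,\quad |n|\lesssim|Y|,\quad q|n|\lesssim H|Y|,\quad |\kappa|\leq H|Y|,\quad \lambda q|\kappa|\lesssim H^2|Y| . \tag{B.3}
$$

**Slow variables.** Equations (2.6), (4.1) and (B.3) show that the time derivatives of $\zeta$, $Hv_I$ and $\delta_I$ are $O(H|Y|)$. Consequently $|\dot\Sigma|\lesssim H^3|Y|$.

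**Sound waves.** Using $\alpha_{\rm L}\leq2\lambda$, (4.1) and (B.3) give

$$
\frac d{dt}\frac{c_Iq\delta_I}H=c_Iq\,\frac{\theta_I}H+O(H|Y|),\qquad
\frac d{dt}\frac{\theta_I}H=-c_Iq\,\frac{c_Iq\delta_I}H+O(H|Y|).
$$

**The DE oscillator.** Each of the two terms of $Y_1$ is $O(|Y|)$. Friction and the derivatives of the weights therefore contribute $O(H|Y|)$, and so does $\dot\Sigma$. This leaves

$$
\begin{aligned}
\dot Y_1&=\omega Y_2+\frac{g_0}\omega(P-P_0)Y_2+O(H|Y|),\\
\dot Y_2&=-\omega Y_1-\frac\Sigma\Theta-\frac\Theta{H^2}(g-g_0)C+O(H|Y|).
\end{aligned}
$$

By (B.1) and (B.2), $g_0|P-P_0|/\omega\lesssim H$. Next, $|\Sigma|/\Theta\lesssim H|Y|$. Finally,

$$
\frac\Theta{H^2}|g-g_0||C|\lesssim\frac{\Theta\mu}\ell|Y|\lesssim(H+m)|Y|\lesssim H|Y| .
$$

**Conclusion.** We have shown that $\dot Y=\mathcal JY+O(H|Y|)$, where $\mathcal J$ is a real antisymmetric matrix with entries $\pm\omega$ and $\pm c_Iq$. It drops out of $\partial_t|Y|^2$, so $\partial_t|Y|^2\leq2\nu H|Y|^2$. Integration gives (4.5). ∎
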